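\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand\norm[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{qu}{Question}
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\title[Sharp expansivity bounds and pinned simplices]{Sharp expansivity bounds and pinned simplices for ergodic $\Z^d$-actions}
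\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We reduce the bound in the directional expansivity theorem of Fish and Skinner from exponential in a power of $1/\delta$ to $\delta^{-O(\log\log(1/\delta))}$, where $\delta$ is the measure of the set. For expansion within the sub-action that their argument produces, we show that this order is optimal. We also answer their question on pinned volumes of simplices in every dimension $d\geq2$. The index of the subgroup of pinned volumes is quasi-polynomial in $1/\delta$ for $d=2$, polynomial for $d\geq3$, and at most $\delta^{-1-o(1)}$ for $d\geq29$. The last exponent is best possible.
\end{abstract}
\maketitle

\section{\textbf{Introduction}}
Furstenberg, Katznelson and Weiss \cite{FKW} showed that a planar set of positive upper density realises every sufficiently large distance. In a lattice there are congruence obstructions, and statements of this kind hold only along a subgroup $k\Z$. Magyar \cite{Mag} proved one for squared distances in $\Z^d$, $d\geq5$, with $k$ depending only on the upper Banach density
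\[d^*(E):=\lim_{N\to\infty}\sup_{t\in\Z^d}\frac{|E\cap(t+[-N,N]^d)|}{(2N+1)^d}.\]
Lyall and Magyar \cite{LM} then showed that one endpoint can be pinned. We study the same problem for volumes. Fix $d\geq2$, and for $x\in E\subset\Z^d$ put
\[D_E(x):=\{\det(x_1-x,\ldots,x_d-x)\,:\,x_1,\ldots,x_d\in E\}.\]
This is $d!$ times the set of signed volumes of the (possibly degenerate) simplices in $E$ with a vertex at $x$. The following theorem is due to Bj\"orklund and Fish, and the uniformity in $E$ to Fish and Skinner.

\begin{thm}[Unpinned simplices \cite{BjF,FS}]\label{thm:unpinned}
If $d^*(E)\geq\delta>0$, then $\bigcup_{x\in E}D_E(x)$ contains $k\Z$ for some positive integer $k$ bounded in terms of $\delta$ and $d$.
\end{thm}

Its source is an expansion property of ergodic actions $T:\Z^d\acts(X,\mu)$ on probability spaces. Under the sub-action of $k\Z^d$, the measure $\mu$ splits into finitely many ergodic measures, each obtained by conditioning on a $k\Z^d$-invariant set. These are its \emph{$T^k$-ergodic components}.

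\begin{thm}[Directional expansivity {\cite[Theorem A]{FS}}]\label{thm:FS}
Given $\delta,\varepsilon>0$ there is an integer $k_0$ with the following property. Whenever $T:\Z^d\acts(X,\mu)$ is ergodic and $\mu(A)\geq\delta$, there are $k\leq k_0$, a $T^k$-ergodic component $\nu$ with $\nu(A)\geq\mu(A)$, and a primitive $v\in\Z^d$ such that
\begin{equation}\label{eq:weak}
\nu\Big(\bigcup_{n\in\Z}T^{nv}A\Big)>1-\varepsilon.
\end{equation}
\end{thm}

The argument in \cite{FS} gives the stronger conclusion
\begin{equation}\label{eq:strong}
\nu\Big(\bigcup_{n\in\Z}T^{nkv}A\Big)>1-\varepsilon,
\end{equation}
in which the expansion takes place within the sub-action. Let $k_0(\delta,\varepsilon)$ and $k_1(\delta,\varepsilon)$ be the least bounds on $k$ that are valid for \eqref{eq:weak} and \eqref{eq:strong} respectively, so that $k_0\leq k_1$.

Cullman and Skinner \cite{CS} showed that most vectors $v$ can be used in Theorem \ref{thm:FS}. For fixed $\varepsilon$ their proof gives $\log k_0\ll\delta^{-4}\log(1/\delta)$, which is the best earlier bound we know. Theorem \ref{thm:unpinned} has been extended from volumes to $\SL_d(\Z)$-orbits of simplices in \cite{BCF,CS}, again without a pin. We address two questions, of which the second is Question 3 of \cite{FS}.

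\begin{qu}\label{q:size}
How large must $k$ be in Theorems \ref{thm:unpinned} and \ref{thm:FS}?
\end{qu}
\begin{qu}\label{q:pin}
If $d^*(E)>0$, is there a positive integer $k$ such that every finite subset of $k\Z$ lies in $D_E(x)$ for some $x\in E$?
\end{qu}

Unless stated otherwise, $0<\delta\leq1/10$ and $L:=\log(1/\delta)$.

\begin{thmAlph}[Sharp directional expansivity]\label{thm:A}
For $0<\varepsilon\leq1/2$ we have
\[\log k_1(\delta,\varepsilon)\ll\varepsilon^{-1}L\log(L/\varepsilon).\]
If $\delta$ is small enough in terms of $\varepsilon$, then
\[\log k_1(\delta,\varepsilon)\gg L\log L\qquad\text{and}\qquad\log k_0(\delta,\varepsilon)\gg\varepsilon^{-1}L.\]
The implied constants are absolute.
\end{thmAlph}

Thus $k_1=\delta^{-\Theta(\log\log(1/\delta))}$ for each fixed $\varepsilon$, and $\log k_0$ is determined up to a factor $O(\log L)$.

Volumes admit better bounds than these. For $x\in X$ put
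\[E_x:=\{v\in\Z^d:T^vx\in A\},\qquad D_A(x):=\{\det(v_1,\ldots,v_d):v_i\in E_x\}.\]
Let $K(A)$ be the least positive integer $k$ for which $\{x\in A:k\Z\subset D_A(x)\}$ has positive measure, and let $K(A)=\infty$ if there is none. Let $K_d(\delta)$ be the supremum of $K(A)$ over all ergodic $\Z^d$-actions and all $A$ with $\mu(A)\geq\delta$.

\begin{thmAlph}[Pinned recurrence]\label{thm:B}
With $o(1)$ tending to $0$ as $\delta\to0$ for fixed $d$,
\begin{enumerate}[\upshape(i)]
\item $K_2(\delta)\leq\exp(O(L^3))$;
\item $K_d(\delta)\leq\delta^{-3d/(3d-8)-o(1)}$ for $d\geq3$;
\item $K_d(\delta)\leq\delta^{-1-o(1)}$ for $d\geq29$.
\end{enumerate}
\end{thmAlph}

\begin{thmAlph}[Quantitative pinned simplices]\label{thm:C}
Let $d\geq2$ and let $E\subset\Z^d$ have $d^*(E)\geq\delta$. There is a positive integer $k\leq K_d(\delta)$ such that, for every $N$, the set
\[\{x\in E\,:\,kn\in D_E(x)\text{ for all }|n|\leq N\}\]
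has positive upper Banach density.
\end{thmAlph}

This answers Question \ref{q:pin} in all dimensions. The set $E=q\Z\times\Z^{d-1}$ with $q=\lfloor1/\delta\rfloor$ forces $q\mid k$. So the exponent in (iii) is optimal, even for the unpinned Theorem \ref{thm:unpinned}.

The ideal answer to Question \ref{q:size} for volumes would be $K_d(\delta)=\lfloor1/\delta\rfloor$ for every $d\geq2$. We do not prove this. We obtain the exponent $1$ only for $d\geq29$, and our planar bound is not polynomial. The exponent $1$ in the plane would imply that, for large $p$, any $p^{1+\varepsilon}$ points of $\F_p^2$ determine all triangle areas. Finding the threshold for this is a problem posed by Iosevich, Rudnev and Zhai \cite{IRZ}.

We keep the spectral framework of \cite{BjF,FS}, together with the averaging over directions used in \cite{CS}. The iterated increment is replaced by one extremal choice of component, which makes $A$ spread in a sense familiar from \cite{ALWZ}. We then bound the rational spectrum by a high moment. This strategy comes from the work of Bloom and Maynard \cite{BM} and Green and Sawhney \cite{GS} on square differences, and from global hypercontractivity \cite{KLM}; the inequality we need has a short direct proof. The use of shears and non-parallel directions in Lemma \ref{lem:transfer} follows \cite{BjF,BCF}.

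\section{\textbf{Deduction of the combinatorial theorem}}
We use the ergodic form of Furstenberg's correspondence principle, as stated in \cite[Section 1]{FS}. If $d^*(E)>0$, there are an ergodic action and a set $A$ with $\mu(A)=d^*(E)$ such that, for all finite $\Phi\subset\Z^d$,
\[\mu\Big(\bigcap_{v\in\Phi}T^{-v}A\Big)\leq d^*\Big(\bigcap_{v\in\Phi}(E-v)\Big).\]

\begin{proof}[Proof of Theorem \ref{thm:C} via Theorem \ref{thm:B}]
Put $k=K(A)$ and fix $N$. For a positive measure set of $x\in A$ there is a finite set $\Phi\subset E_x$ with $0\in\Phi$ and $kn\in D_\Phi(0)$ for all $|n|\leq N$. There are only countably many finite sets, so one such $\Phi$ has $\mu(\bigcap_{v\in\Phi}T^{-v}A)>0$. Then $\bigcap_{v\in\Phi}(E-v)$ has positive upper Banach density, and each of its points is a suitable pin.
\end{proof}

\section{\textbf{The measure increment argument}}
From now on all actions are ergodic, $\mu(A)>0$, and $F:=1_A/\mu(A)$. For a subgroup $V\leq\Z^d$, let $\cP_V$ be the conditional expectation onto the $V$-invariant functions and let $A_V:=\bigcup_{v\in V}T^vA$. We abbreviate $\cP_q:=\cP_{q\Z^d}$, and note that $\cP_q\cP_r=\cP_{\gcd(q,r)}$.

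Let $\sigma$ be the spectral measure of $F$ on $\T^d$, and let $\sigma_q$ be the mass it gives to the points of order exactly $q$. Writing $V^\perp$ for the annihilator of $V$, we have
\[\sigma_1=1,\qquad\sigma(\T^d)=\frac1{\mu(A)},\qquad\norm{\cP_VF}_2^2=\sigma(V^\perp),\qquad\norm{\cP_qF}_2^2=\sum_{r\mid q}\sigma_r.\]
The function $\cP_VF$ has integral $1$ and vanishes off $A_V$. So Cauchy--Schwarz gives, as in \cite[Lemma 3.2]{BjF},
\begin{equation}\label{eq:CS}
\mu(A_V)\geq1/\sigma(V^\perp).
\end{equation}
The kernel of a character of order $q$ has density $1/q$, and that of a character of infinite order has density $0$. Hence, if $v_1,\ldots,v_j$ are independent and uniform in $[-N,N]^d\cap\Z^d$, dominated convergence gives
\begin{equation}\label{eq:average}
\lim_{N\to\infty}\E\,\sigma(\langle v_1,\ldots,v_j\rangle^\perp)=\sum_{q\geq1}q^{-j}\sigma_q.
\end{equation}

\begin{defn}
The set $A$ is \emph{$\theta$-spread} if $\cP_qF\leq q^\theta$ almost everywhere for every positive integer $q$.
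\end{defn}

\begin{lem}\label{lem:increment}
For every $\theta>0$ there are $k$ and a $T^k$-ergodic component $\nu$ such that $\nu(A)\geq k^\theta\mu(A)$ and $A$ is $\theta$-spread for the action $(T^{kv})_{v\in\Z^d}$ on $(X,\nu)$. In particular $k\leq\mu(A)^{-1/\theta}$.
\end{lem}
\begin{proof}
Choose $(k,\nu)$ to maximise $k^{-\theta}\nu(A)$. This is possible because only finitely many pairs do at least as well as $(1,\mu)$. In the new system, the values of $\cP_q1_A$ are numbers $\nu'(A)$ with $\nu'$ a $T^{kq}$-ergodic component of $\mu$. By maximality they are at most $q^\theta\nu(A)$.
\end{proof}

The next two propositions show what spreadness provides. The letter $p$ always denotes a prime.

\begin{pro}[Moment inequality]\label{pro:moment}
Let $A$ be $\theta$-spread with $\mu(A)\geq e^{-L}$. Let $w$ be completely multiplicative with $0\leq w(p)p^\theta\leq9/10$ for all $p$. Then for every positive integer $m$,
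\[\log\sum_{q\geq1}w(q)\sigma_q\leq\frac Lm+100\sum_pw(p)(p^\theta-1)\min\{1,\,mw(p)p^\theta\}.\]
\end{pro}

\begin{pro}[Spread sets in the plane]\label{pro:plane}
There is an absolute $c>0$ such that if $d=2$, $\mu(A)\geq e^{-L}$ and $A$ is $cL^{-2}$-spread, then $K(A)=1$.
\end{pro}

To pass from the plane to higher dimensions we use an iterated form of Kac's formula, proved in the Appendix. See \cite{MW} for other higher rank versions.

\begin{lem}\label{lem:kac}
For each subgroup $V\leq\Z^d$ there is a measurable $\rho_V:A\to\Z_{>0}$ such that, for almost every $x\in A$, the set $E_x$ contains a basis of a subgroup of index $\rho_V(x)$ in $V$. Moreover $\int_{A\cap S}\rho_V\,d\mu\leq\mu(S)$ for every $V$-invariant set $S$.
\end{lem}

We record three elementary facts. First, restricting to a subgroup of index $I$ and to one of its ergodic components rescales determinants by $I$. So $K(A)$ is at most $I$ times its value in the new system.

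Second, let $y_1,\ldots,y_j\in\Z^d$ be linearly independent, and let $U$ be the \emph{primitive closure} of their span, that is, the set of integer points in their rational span. Their \emph{content} is the gcd of their $j\times j$ minors, and it equals $[U:\langle y_1,\ldots,y_j\rangle]$. Then $\det(y_1,\ldots,y_j,u_{j+1},\ldots,u_d)$ is, up to sign, the content times the determinant of the $u_i$ in $\Z^d/U$.

Third, $\Z^d/U$ acts ergodically on the $\sigma$-algebra of $U$-invariant sets.

\section{\textbf{Proofs of the first upper bounds}}
\begin{proof}[Proof of the upper bound in Theorem \ref{thm:A} via Proposition \ref{pro:moment}]
Let $\kappa$ be a small absolute multiple of $\varepsilon$. Put $m=\lceil L/\kappa\rceil$ and $\theta=\kappa/\log m$. Lemma \ref{lem:increment} gives a component with
\[\log k\leq L/\theta\ll\varepsilon^{-1}L\log(L/\varepsilon),\]
and we work in the resulting system. Take $w(q)=1/q$. Since $p^\theta-1\leq\theta p^\theta\log p$ and $m^\theta\leq e$, Chebyshev's estimates bound the sum over primes in Proposition \ref{pro:moment} by
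\[\theta\sum_{p\leq m}p^{\theta-1}\log p+m\theta\sum_{p>m}p^{2\theta-2}\log p\ll\theta\log m=\kappa.\]
Hence $\sum_{q>1}\sigma_q/q\ll\kappa$. By \eqref{eq:average}, the non-negative quantity $\sigma(\langle v\rangle^\perp)-1$ has limiting mean $O(\kappa)$. Primitive vectors have density $1/\zeta(d)>1/2$, so one of them has $\sigma(\langle v\rangle^\perp)<1+\varepsilon$. Now \eqref{eq:CS} gives \eqref{eq:strong}.
\end{proof}

Taking $\kappa$ to be a small multiple of $\varepsilon\eta$ makes the good vectors $v$ have lower density greater than $1-\eta$. So the bound in \cite{CS} improves in the same way.

\begin{proof}[Proof of Theorem \ref{thm:B}(i) via Proposition \ref{pro:plane}]
Apply Lemma \ref{lem:increment} with $\theta=cL^{-2}$. Then $K(A)\leq k^2\leq\exp(2L^3/c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(ii) via Proposition \ref{pro:moment} and Lemma \ref{lem:kac}]
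Fix $2/3<\eta<1$, and let implied constants depend on $\eta$. Apply Lemma \ref{lem:increment} with $\theta=d-2-\eta$. We work in the resulting system, where $\alpha:=\nu(A)\geq k^\theta\delta$. With $w(q)=q^{2-d}$ and $m=\lceil L^\eta\rceil$, Proposition \ref{pro:moment} gives
\[\log\sum_qq^{2-d}\sigma_q\leq\frac Lm+100\sum_pp^{-\eta}\min\{1,mp^{-\eta}\}\ll L^{1-\eta}.\]
Linearly dependent tuples have density zero. So by \eqref{eq:average} there are independent $v_1,\ldots,v_{d-2}$ whose primitive closure $V$ satisfies $\norm{\cP_VF}_2^2\leq\exp(O(L^{1-\eta}))$.

Let $S=A_V\cap\{\cP_VF\geq1/2\}$. Since $\int_S\cP_VF\,d\nu\geq1/2$, Cauchy--Schwarz gives $\nu(S)\geq\exp(-O(L^{1-\eta}))$. Apply part (i) to $S$ and the action of $\Z^d/V\cong\Z^2$. We obtain
\[k'\leq\exp(O(L^{3-3\eta}))=\delta^{-o(1)}\]
and a $V$-invariant set $S'\subset S$ of positive measure on which $k'\Z\subset D_S(x)$. As $S\subset A_V$, for $x\in S'$ each multiple of $k'$ is the determinant in $\Z^d/V$ of two elements of $E_x$.

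We have $\nu(A\cap S')\geq\alpha\nu(S')/2$. So Lemma \ref{lem:kac} gives an integer $\rho\leq2/\alpha$ such that $\rho_V=\rho$ on a positive measure subset of $A\cap S'$. On this subset $\rho k'\Z\subset D_A(x)$. Returning to the original action,
\[K(A)\leq2k'k^d/\alpha\leq2k'k^{d-\theta}/\delta\leq2k'\delta^{-d/\theta}.\]
Now let $\eta$ decrease to $2/3$.
\end{proof}

\section{\textbf{The moment inequality}}
\begin{proof}[Proof of Proposition \ref{pro:moment}]
By monotone convergence we may assume that $w(p)=0$ for all large $p$. Let $r=\prod_pp^{X_p}$, where the $X_p$ are independent and $\PP(X_p\geq j)=w(p)^j$. Then $\PP(q\mid r)=w(q)$. So the non-negative function $H:=\E\,\cP_rF$ satisfies $\int FH\,d\mu=\sum_qw(q)\sigma_q$. Jensen's inequality for the probability measure $F\,d\mu$ gives
\begin{equation}\label{eq:jensen}
\Big(\sum_qw(q)\sigma_q\Big)^m\leq\int FH^m\,d\mu\leq e^L\int H^m\,d\mu.
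\end{equation}

Given positive integers $r_1,\ldots,r_m$, put $\ell=\lcm(r_1,\ldots,r_{m-1})$. The product $\prod_{i<m}\cP_{r_i}F$ is non-negative and $\ell\Z^d$-invariant. When integrating against it we may therefore replace $\cP_{r_m}F$ by $\cP_{\gcd(\ell,r_m)}F$, which is at most $\gcd(\ell,r_m)^\theta$. By induction,
\[\int\prod_{i=1}^m\cP_{r_i}F\,d\mu\leq\Big(\frac{r_1\cdots r_m}{\lcm(r_1,\ldots,r_m)}\Big)^\theta.\]
Taking the $r_i$ to be independent copies of $r$, we obtain
\[\int H^m\,d\mu\leq\prod_p\E\,p^{\theta Y_p},\qquad Y_p:=\sum_{i=1}^mX_{p,i}-\max_iX_{p,i}.\]

Fix $p$ and write $w=w(p)$. Then $\E\,p^{\theta X_p}=1+a$, where
\[a=\frac{w(p^\theta-1)}{1-wp^\theta}\leq10w(p^\theta-1).\]
Dropping the maximum gives $\frac1m\log\E\,p^{\theta Y_p}\leq a$. This suffices when $mwp^\theta\geq1/10$.

Otherwise $ma\leq1$. Considering an index at which the maximum is attained, we see that
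\[p^{\theta Y_p}-1\leq\sum_i1_{\{X_{p,i}\geq1\}}\Big(p^{\theta\sum_{j\neq i}X_{p,j}}-1\Big).\]
The right side has expectation at most $mw((1+a)^m-1)\leq2m^2wa$. In both cases, therefore,
\[\tfrac1m\log\E\,p^{\theta Y_p}\leq100\,w(p^\theta-1)\min\{1,mwp^\theta\}.\]
Substituting into \eqref{eq:jensen} completes the proof.
\end{proof}

\section{\textbf{Pinned determinants in the plane}}
In this section $d=2$. Put $f_Q=\cP_Q1_A$, and let $f$ be the projection of $1_A$ onto the closed span of the eigenfunctions of finite order. Then $f_{j!}\to f$ in $L^2$. Let
\[B_n:=\{x\in X:n\notin D_A(x)\}.\]
We call $u\in(\Z/Q\Z)^2$ primitive if it has order $Q$.

\begin{lem}\label{lem:transfer}
If $u,v\in(\Z/Q\Z)^2$, $u$ is primitive and $\det(u,v)\equiv n\pmod Q$, then
\[\int_{B_n}f_Q(T^ux)f_Q(T^vx)\,d\mu(x)\leq2\norm{f-f_Q}_2.\]
\end{lem}
\begin{proof}
The spectral measure $\sigma'$ of $1_A-f$ gives no mass to rational points. For non-zero $y\in\Z^2$,
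\[\norm{\cP_{\langle Qy\rangle}1_A-f_Q}_2\leq\norm{f-f_Q}_2+e(y),\qquad e(y):=\sigma'(\langle Qy\rangle^\perp)^{1/2}.\]
Annihilators of non-parallel vectors meet only in rational points. So $e(y)\to0$ along any sequence of pairwise non-parallel vectors.

Since $\SL_2(\Z)$ surjects onto $\SL_2(\Z/Q\Z)$, there are $y,y'\in\Z^2$ with $y\equiv u$ and $\det(y,y')=1$. Then $v\equiv ny'+by$ for some integer $b$. Adding a multiple of $Qy$ to $y'$, we can make $e(y')$ as small as we wish. For $i,j\in\Z$ put
\[u_i=y+iQy',\qquad v_{i,j}=ny'+(b+jQ)u_i.\]
These vectors reduce to $u$ and $v$ modulo $Q$, and $\det(u_i,v_{i,j})=n$. Hence
\[\int_{B_n}1_A(T^{u_i}x)1_A(T^{v_{i,j}}x)\,d\mu(x)=0.\]
Averaging over $j$ with the mean ergodic theorem gives
\[\int_{B_n}1_A(T^{u_i}x)f_Q(T^vx)\,d\mu(x)\leq\norm{f-f_Q}_2+e(u_i).\]
The $u_i$ are pairwise non-parallel. Averaging over $i$ therefore proves the lemma up to the error $e(y')$, which was arbitrarily small.
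\end{proof}

For very dense sets almost every pin works. This will be used in Section \ref{sec:high}.

\begin{lem}\label{lem:dense}
If $\mu(A)\geq7/10$, then $D_A(x)=\Z$ for almost every $x\in X$.
\end{lem}
\begin{proof}
Let $g$ be uniform in $\SL_2(\Z/Q\Z)$, and put $u=ge_1$ and $v=g(e_1+ne_2)$. Each of these is uniform among the primitive vectors, which make up at least a proportion $6/\pi^2$ of $(\Z/Q\Z)^2$. By ergodicity, the mean of $1-f_Q(T^yx)$ over all $y\in(\Z/Q\Z)^2$ is at most $3/10$. Since $ab\geq1-(1-a)-(1-b)$ on $[0,1]^2$, we have almost everywhere
\[\E\,f_Q(T^ux)f_Q(T^vx)\geq1-2\cdot\frac3{10}\cdot\frac{\pi^2}6>\frac1{100}.\]
Lemma \ref{lem:transfer} gives $\mu(B_n)\leq200\norm{f-f_Q}_2$, and we let $Q=j!\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:plane}]
Put $\theta=cL^{-2}$ and fix $Q$. Let $u$ be a uniform primitive vector modulo $Q$. Given $u$, let $v$ be uniform subject to $\det(u,v)\equiv n$, so that $v$ is uniform on a coset of $\langle u\rangle$. Define
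\[\Lambda_n(x):=\E\,\cP_QF(T^ux)\,\cP_QF(T^vx).\]
We will show that, on half of $A$, we have $\Lambda_n\geq1/4$ for all $n$ at once.

Write $\cP_QF=\sum_\chi F_\chi$, where $\chi$ runs over the characters of $(\Z/Q\Z)^2$ and $F_\chi\circ T^y=\chi(y)F_\chi$. Let $F_q$ be the sum of the $F_\chi$ with $\chi$ of order $q$, so that $\norm{F_q}_2^2=\sigma_q$ and $F_1=1$. Then
\[\Lambda_n=\sum_{r,q\mid Q}\beta_n^{r,q},\qquad\beta_n^{r,q}(x):=\E\,F_r(T^ux)F_q(T^vx).\]

\smallskip\noindent\emph{The main term.}
The terms with $q=1$ add up to $\E\,\cP_QF(T^ux)$. The mean of $\cP_QF(T^yx)$ over all $y$ is $1$. For $p\mid Q$, the multiples of $p$ contribute $p^{-2}\cP_pF(x)\leq p^{\theta-2}$ to this mean. Since $\sum_pp^{-2}<0.46$, for small $c$ we get
\begin{equation}\label{eq:main}
\sum_{r\mid Q}\beta_n^{r,1}\geq1-\sum_pp^{\theta-2}\geq\frac12.
\end{equation}

\smallskip\noindent\emph{A single error term.}
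Let $q>1$. Write $r=r_1r_2$ and $q=q_1q_2$, where $r_1$ is the largest divisor of $r$ coprime to $q$, and $q_1$ is the largest divisor of $q$ coprime to $r$. By the Chinese remainder theorem, the components of $(u,v)$ at different primes are independent. So for $\chi$ of order $r$ and $\chi'$ of order $q$, the mean $\E\,\chi(u)\chi'(v)$ is a product of local factors. We examine these in turn.
\begin{itemize}
\item At $p\mid r_1$ the factor is $-1/(p^2-1)$ if $p^2\nmid r$, and is $0$ otherwise.
\item At $p\mid q_1$, averaging over $v$ gives $0$ unless the $p$-part of $\chi'$ is trivial on $u$. A character of order $b$ is trivial on $u$ with probability $b^{-1}\prod_{p\mid b}(1+1/p)^{-1}\leq1/b$. So the product of these factors has modulus at most $1/q_1$. It does not depend on $\chi'$, because the law of $(u,v)$ is invariant under $\SL_2(\Z/Q\Z)$, which acts transitively on the characters of each order.
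\item Suppose that $p^j$ exactly divides $q$, with $j\geq1$, and that $p^{j+1}\mid r$. The mean over $v$ depends only on $u$ modulo $p^j$, and the $p$-part of $\chi$ has mean zero on each class modulo $p^j$. So the factor vanishes.
\end{itemize}

We may therefore assume $r_2\mid q_2$. Let $(u',v')$ agree with $(u,v)$ at the primes dividing $q_2$ and vanish at the other primes. The factorisation above and Cauchy--Schwarz give
\[|\beta_n^{r,q}|\leq2r_1^{-2}q_1^{-1}\,a\,b_n,\]
where
\[a(x)^2:=\E|F_r(T^{u'}x)|^2,\qquad b_n(x)^2:=\E\big|\E[F_q(T^{v'}x)\mid u']\big|^2.\]
Here $\int a^2\,d\mu=\sigma_r$. By orthogonality of the $F_\chi$,
\[\int b_n^2\,d\mu=\sum_{\chi\text{ of order }q}\norm{F_\chi}_2^2\,\PP(\chi(u')=1)\leq\frac{\sigma_q}{q_2}.\]

The function $b_n$ depends only on $n$ modulo $q_2$. It is also unchanged when $n$ is multiplied by a unit, as one sees by multiplying $u$ by that unit. So there are at most $\tau(q_2)$ different functions $b_n$, where $\tau$ counts divisors. Finally, $\max_n|\beta_n^{r,q}|$ is $r_1q\Z^2$-invariant, so by spreadness the weight $F$ costs at most a factor $(r_1q)^\theta$. Altogether,
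\begin{equation}\label{eq:single}
\int F\max_n|\beta_n^{r,q}|\,d\mu\leq2r_1^{\theta-2}q_1^{\theta-1}q_2^{\theta-1/2}\big(\tau(q)\sigma_r\sigma_q\big)^{1/2}.
\end{equation}

\smallskip\noindent\emph{Summing the errors.}
By Cauchy--Schwarz, the sum of \eqref{eq:single} over pairs with $q>1$ and $r_2\mid q_2$ is at most $2(S_1S_2)^{1/2}$. Here, summing over the same pairs,
\[S_1=\sum r_1^{\theta-2}q_1^{\theta-3/2}q_2^{\theta-1/2}\sigma_r,\qquad S_2=\sum r_1^{\theta-2}q^{\theta-1/2}\tau(q)\sigma_q.\]
Put
\[\mathcal E:=\sum_{q>1}\tau(q)^3q^{\theta-1/2}\sigma_q.\]
In $S_2$, for fixed $q$, the sum over $r_1$ converges and there are at most $\tau(q)$ choices of $r_2$. So $S_2\ll\mathcal E$.

In $S_1$, for fixed $r$, the sum over $q_1$ converges and there are at most $\tau(r)$ choices of $r_2$. The integer $q_2$ is a multiple of $r_2$ with the same prime factors, so
\[\sum_{q_2}q_2^{\theta-1/2}\leq r_2^{\theta-1/2}\prod_{p\mid r_2}(1-p^{\theta-1/2})^{-1}\leq r_2^{\theta-1/2}\tau(r)^2.\]
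Thus $S_1\ll1+\mathcal E$.

To bound $\mathcal E$, let $\kappa>0$ be a small absolute constant. Put $R=(e^L/\kappa)^4$ and $m=\lceil L/\kappa\rceil$. Choose $c$, in terms of $\kappa$ only, so that $m\theta\log R\leq\kappa$. The terms with $q>R$ contribute $O(R^{-1/4}e^L)=O(\kappa)$ to $\mathcal E$.

Define $w(p)=\min\{p^{-1/4},8p^{-1/2}\}$ for $p\leq R$, and $w(p)=0$ for $p>R$. For $q\leq R$ we have $q^\theta\leq2$. Using $(j+1)^3\leq8^j$ at the primes $p\geq8^4$, we get $\tau(q)^3q^{\theta-1/2}\ll w(q)$ for these $q$. Proposition \ref{pro:moment} gives
\[\log\sum_qw(q)\sigma_q\ll\kappa+m\theta\sum_{p\leq R}\frac{\log p}p\ll\kappa.\]
Since the term $q=1$ equals $1$, we conclude that $\mathcal E\ll\kappa$.

\smallskip\noindent\emph{Conclusion.}
For small $\kappa$, the sum of the left sides of \eqref{eq:single} is at most $1/8$. By \eqref{eq:main} and Markov's inequality, the set
\[\Omega_Q:=\{x\in A:\Lambda_n(x)\geq1/4\text{ for all }n\}\]
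has measure at least $\mu(A)/2$. Lemma \ref{lem:transfer} gives
\[\mu(B_n\cap\Omega_Q)\leq8\mu(A)^{-2}\norm{f-f_Q}_2.\]
Letting $Q=j!\to\infty$ shows that $\mu(A\setminus\bigcup_{|n|\leq N}B_n)\geq\mu(A)/2$ for every $N$. Letting $N\to\infty$, we find that $D_A(x)=\Z$ on at least half of $A$.
\end{proof}

\section{\textbf{The optimal exponent in high dimensions}}\label{sec:high}
The proof of part (ii) loses a power of $\delta$ because it discards the part of $A$ outside the chosen component. We recover this loss by taking about a third of the vertices from the whole of $A$. In this section implied constants may depend on $d$ and on a small fixed $\varepsilon>0$.

Let $\Zh=\prod_p\Z_p$ denote the profinite integers. Replace $X$ first by the symbolic factor generated by $A$, and then by an ergodic component of its product with $\Zh^d$. This changes neither $\mu(A)$ nor $K(A)$. It provides a map $z:X\to\Zh^d$ with $z(T^vx)=z(x)+v$, which carries $\mu$ to Haar measure.

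By a \emph{coset} $C$ we mean a coset in $\Zh^d$ of the closure of a finite index subgroup $\Gamma\leq\Z^d$, and we write $[C]=[\Z^d:\Gamma]$. A $\Gamma$-invariant set of positive measure has measure at least $1/[C]$, since its translates cover $X$. So the sets $z^{-1}(C)$ are the ergodic components of $\Gamma$.

Let $\lambda$ be the image of $F\,d\mu$ under $z$. Its density is at most $1/\mu(A)$. By the pointwise ergodic theorem, for almost every $x$ and every coset $C$,
\begin{equation}\label{eq:generic}
\{v\in E_x:z(x)+v\in C\}\ \text{ has density }\ \mu(A)\lambda(C).
\end{equation}

For $z_0,\ldots,z_j\in\Zh^d$, let $\ct(z_0,\ldots,z_j)$ be the content of the vectors $z_i-z_0$. It is defined prime by prime, so it may be infinite. It is symmetric in the $j+1$ points, and a single point has content $1$.

If a tuple $Y$ of $j\leq d-1$ points is affinely independent over each $\Z_p$, then
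\[\ct(Y,z')=\ct(Y)\,g(z';Y).\]
Here the $p$-part of $g(z';Y)$ is the gcd of the coordinates of $z'-y$, for $y\in Y$, in the quotient of $\Z_p^d$ by the primitive closure of the differences of $Y$. The condition $r\mid g(z';Y)$ confines $z'$ to a coset of index $r^{d-j+1}\geq r^2$. All random tuples below have absolutely continuous laws, so they are almost surely affinely independent.

\begin{lem}\label{lem:content}
Let $L\geq0$ and $1\leq t\leq d-1$. Suppose that $\lambda$ has density at most $e^{2L}$ and that $\lambda(C)\leq[C]^{-\varepsilon}$ for every coset $C$. Let $z_0,\ldots,z_t$ be independent, where $z_1,\ldots,z_t$ have law $\lambda$ and $z_0$ has density at most $e^{2L}$. Then
\[\E\log\ct(z_0,\ldots,z_t)\leq\varepsilon L/4+O(1).\]
\end{lem}
\begin{proof}
Add the points in the order $z_1,\ldots,z_t,z_0$. The content becomes a product of $t$ factors $g(z';Y)$, where $Y$ consists of $j\leq t$ independent samples from $\lambda$ and $z'$ is an independent point of density at most $e^{2L}$. It suffices to show, for each positive integer $s$, that
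\begin{equation}\label{eq:g}
\E\log g(z';Y)\leq8L/s+O_s(1).
\end{equation}

Fix $z'$ and a prime power $r=p^a$, and put $\pi_r(z')=\PP_Y(r\mid g(z';Y))$. This event implies $r\mid\ct(z',Y)$. Now factor this content starting from $z'$ and adding the points of $Y$ one at a time. One of the $j$ factors must be divisible by $p^{\lceil a/j\rceil}$. The hypothesis on $\lambda$ then gives $\pi_r(z')\leq tr^{-\varepsilon/t}$. In particular $\pi_r(z')\leq1/s$ once $r$ exceeds some $R=O_s(1)$.

Let $Y_1,\ldots,Y_s$ be independent copies of $Y$, and let $\ell$ be the least common multiple of the $g(z';Y_i)$. For $r>R$,
\[\PP(r\mid\ell\text{ given }z')=1-(1-\pi_r(z'))^s\geq s\pi_r(z')/2.\]
Summing over prime powers $r=p^a$ with weight $\log p$ gives
\[\E\log g(z';Y)\leq O_s(1)+\frac2s\,\E\log\ell.\]

If instead the $Y_i$ are fixed and $z'$ is Haar distributed, then $\PP(b\mid\ell)\leq s^{\omega(b)}b^{-2}$, where $\omega(b)$ is the number of distinct prime factors of $b$. The density bound on $z'$ therefore yields
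\[\E\,\ell^{1/2}\leq e^{2L}\sum_{b\geq1}s^{\omega(b)}b^{-3/2}\leq e^{2L}\zeta(3/2)^s\leq e^{2L+s}.\]
By Jensen's inequality $\E\log\ell\leq4L+2s$, and \eqref{eq:g} follows.
\end{proof}

The following standard fact lets us pass between profinite and integer vectors. We prove it in the Appendix.

\begin{lem}\label{lem:sieve}
Let $1\leq j<n$ and let $\pi:\Z^d\to\Z^n$ be a surjective homomorphism. Let $v_1,\ldots,v_j$ be independent and uniform in $[-N,N]^d\cap\Z^d$. As $N\to\infty$, the content of $\pi v_1,\ldots,\pi v_j$ converges in law to that of $j$ independent Haar distributed vectors in $\Zh^n$. The latter is almost surely a positive integer.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:B}(iii)]
Put $t=\lceil(d+4)/3\rceil$ and $n=d-t$. Since $d\geq29$, we have $n\geq18$. We write $\delta=\mu(A)=e^{-L}$, allowing any value in $(0,1]$.

\smallskip\noindent\emph{Step 1: removing concentration.}
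We claim that it suffices to prove $K(A)\ll\delta^{-1-\varepsilon}$ under the assumption
\begin{equation}\label{eq:nonconc}
\lambda(C)\leq[C]^{-\varepsilon}\quad\text{for every coset }C.
\end{equation}
Indeed, choose a coset $C_0$ that maximises $\lambda(C_0)[C_0]^\varepsilon$. It exists because $\lambda(C)\leq1/(\delta[C])$. The system on $z^{-1}(C_0)$ satisfies \eqref{eq:nonconc}, and in it $A$ has measure $\alpha_0\geq\delta[C_0]^{1-\varepsilon}$. As $\alpha_0\leq1$, we have $[C_0]\leq\delta^{-2}$. The special case then gives
\[K(A)\ll[C_0]\alpha_0^{-1-\varepsilon}\leq[C_0]^\varepsilon\delta^{-1-\varepsilon}\leq\delta^{-1-3\varepsilon},\]
which is enough. From now on we assume \eqref{eq:nonconc}.

\smallskip\noindent\emph{Step 2: a heavy coset.}
Choose a coset $C$, with subgroup $\Gamma$, that maximises $\lambda(C)[C]^{1/4}$. Put $I=[C]$ and $M=1/\lambda(C)$, and let $\nu$ be the component on $z^{-1}(C)$. Then
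\begin{equation}\label{eq:heavy}
\alpha:=\nu(A)=\frac{\delta I}M,\qquad\lambda(C')\leq\frac1M\Big(\frac I{[C']}\Big)^{1/4}\quad\text{for every coset }C'.
\end{equation}
Taking $C'=\Zh^d$ gives $M^4\leq I\leq M/\delta$. Hence $M\leq1/\delta$, and $\lambda(\cdot\mid C)$ has density at most $e^{2L}$.

\smallskip\noindent\emph{Step 3: vertices from the whole of $A$.}
Let $z_0$ have law $\lambda(\cdot\mid C)$ and let $z_1,\ldots,z_t$ have law $\lambda$, all independently. Let $H_i\leq\Z^d/\Gamma$ be generated by the classes of $z_1-z_0,\ldots,z_i-z_0$.

Condition on $z_0,\ldots,z_{i-1}$ and suppose that $|H_{i-1}|<M$. The condition $r(z_i-z_0)\in H_{i-1}$ confines $z_i$ to a coset of index at least $I/(Mr^d)$. By \eqref{eq:heavy} it has probability at most $M^{-3/4}r^{d/4}$. Put $R=M^{1/t}/(4t)$. Summing over $r\leq R$ and using $1+d/4\leq3t/4$, we get
\[\PP\big([H_i:H_{i-1}]\leq R\big)\leq M^{-3/4}R^{1+d/4}\leq\frac1{4t}.\]
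So $|H_t|\geq(4t)^{-t}M$ with probability at least $3/4$. Combining this with Lemma \ref{lem:content} and Markov's inequality, with probability at least $1/2$ we have
\begin{equation}\label{eq:good}
|H_t|\geq(4t)^{-t}M\qquad\text{and}\qquad\ct(z_0,\ldots,z_t)\leq G,
\end{equation}
where $G\ll\delta^{-\varepsilon}$ is a fixed number. Consequently, for $x$ in a subset of $A$ of $\nu$-measure at least $\alpha/2$, the event \eqref{eq:good} has conditional probability $\gamma=\gamma(x)>0$ given $z_0=z(x)$.

Fix such an $x$ that satisfies \eqref{eq:generic}. By Lemma \ref{lem:sieve}, choose $B$ so that the integer $t$-tuples whose content does not divide $B!$ have upper density less than $\gamma\delta^t$. Weaken the second condition in \eqref{eq:good} to $\gcd(\ct,B!)\leq G$. Both conditions then depend only on residues modulo a fixed integer. By \eqref{eq:generic}, the tuples $(y_1,\ldots,y_t)\in E_x^t$ for which the points $z_i=z(x)+y_i$ satisfy them have density at least $\gamma\delta^t$. So one of these tuples has content dividing $B!$.

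We have found a linearly independent tuple $y(x)\in E_x^t$ of content at most $G$ that generates a subgroup of order $\gg M$ in $\Z^d/\Gamma$. Taking the first such tuple in a fixed enumeration makes $y(x)$ measurable. There is then a set $A'\subset A$ with $\nu(A')\geq\alpha/4$ on which $y(x)$ takes finitely many values.

\smallskip\noindent\emph{Step 4: random directions in $\Gamma$.}
Fix one of these values $y$. Let $U$ be the primitive closure of its span, let $\pi:\Z^d\to\Z^d/U$ be the quotient map, and let $U_0=U\cap\Gamma$. Then $\pi\Gamma\cong\Z^n$ has index
\[J=[\Z^d:U+\Gamma]\ll I/M\]
in $\Z^d/U$.

We now work with the action of $\Gamma$ on $(X,\nu)$, so that $F=1_A/\alpha$ and $\sigma$ is its spectral measure. The subgroup $U_0+r\Gamma$ has index $r^n$ in $\Gamma$. So \eqref{eq:heavy} gives $\cP_{U_0+r\Gamma}F\leq r^{3n/4}$. It follows that the characters of order $r$ in $U_0^\perp$ have total mass at most $r^{3n/4}$.

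Fix a basis of $\Gamma$. Choose $v_1,\ldots,v_{n-2}$ independently and uniformly from the cube $[-N,N]^d$ in this basis, and let $V$ be the subgroup they generate. As in \eqref{eq:average},
\[\lim_{N\to\infty}\E\,\sigma((U_0+V)^\perp)-1\leq\sum_{r\geq2}r^{3n/4-(n-2)}\leq\zeta(5/2)-1<0.35.\]
By Markov's inequality and \eqref{eq:CS}, for large $N$ we have
\begin{equation}\label{eq:sat}
\nu(A_{U_0+V})\geq7/10
\end{equation}
with probability at least $1/6$. By Lemma \ref{lem:sieve} there is $B_0=B_0(d)$ such that, for large $N$, the $\pi v_i$ are linearly independent and have content $b\leq B_0$ in $\pi\Gamma$ with probability at least $14/15$. Call the tuple $(v_i)$ \emph{good for $y$} if both events occur. This has probability at least $1/10$.

\smallskip\noindent\emph{Step 5: assembling the simplices.}
Take $N$ large enough for all of the finitely many values of $y$. By averaging, some tuple $(v_i)$ is good for $y(x)$ on a subset of $A'$ of $\nu$-measure at least $\alpha/40$. Lemma \ref{lem:kac} gives $\int_A\rho_V\,d\nu\leq1$. So there is a positive measure set $A''\subset A'$ on which $y(x)=y$ and $\rho_V(x)=\rho$ are constant, $(v_i)$ is good for $y$, and $\rho\leq40/\alpha$.

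Let $W$ be the primitive closure of $U_0+V$ in $\Gamma$, so that $\Gamma/W\cong\Z^2$. By \eqref{eq:sat}, Lemma \ref{lem:dense} applies to $A_W$ and the action of $\Gamma/W$. So for almost every $x\in A''$ and every $a\in\Z$, there are $u,u'\in E_x\cap\Gamma$ with determinant $a$ in $\Gamma/W$. The set $E_x$ also contains $y_1,\ldots,y_t$ and a basis $v_1',\ldots,v_{n-2}'$ of a subgroup of index $\rho$ in $V$. Writing $G_y\leq G$ for the content of $y$, we have
\[\det(y_1,\ldots,y_t,v'_1,\ldots,v'_{n-2},u,u')=\pm G_y\cdot J\cdot b\rho\cdot a.\]
Exchanging $u$ and $u'$ changes the sign. Therefore, by \eqref{eq:heavy},
\[K(A)\leq G_yJb\rho\ll\delta^{-\varepsilon}\cdot\frac IM\cdot\frac1\alpha=\delta^{-1-\varepsilon}.\qedhere\]
\end{proof}

\section{\textbf{Lower bounds for directional expansion}}
We complete the proof of Theorem \ref{thm:A}. Both examples are built from complements of Kakeya-type sets.

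\begin{lem}\label{lem:kakeya}
If $1\leq t\leq p/2$, there is a set $B_{p,t}\subset\F_p^2$ of density at least $e^{-3t}$ that is disjoint from at least $t$ lines in every direction.
\end{lem}
\begin{proof}
In each of the $p+1$ directions, independently delete $t$ distinct lines chosen at random. A given point survives with probability $(1-t/p)^{p+1}\geq e^{-3t}$.
\end{proof}

In the examples, $X$ is a finite group with its uniform measure, and $\Z^d$ acts by translation through its first two coordinates. The $T^k$-ergodic components are the uniform measures on the cosets of $kX$. We assume that $L$ is large in terms of $\varepsilon$.

\begin{exam}[$\log k_1\gg L\log L$]
Put $R=L/9$. Let $p$ range over the primes in $(R^{1/4},R]$, and let $J_p=\lceil R/p\rceil$. By Mertens' theorem, $1.3\leq\sum_p1/p\leq1.4$. Take
\[X=\prod_p(\Z/p^{J_p}\Z)^2.\]
An element of the factor at $p$ has base $p$ digits $x_p^{(j)}\in\F_p^2$ for $0\leq j<J_p$. Let $A$ be the set where $x_p^{(j)}\in B_{p,1}$ for all $p$ and $j$. Then
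\[\log(1/\mu(A))\leq3\sum_pJ_p\leq6R\sum_p\frac1p\leq L.\]

Fix $k$, a component $\nu$ and a vector $v$. Let $j_p$ be the exponent of $p$ in $k$, and call $p$ \emph{active} if $j_p<J_p$. For active $p$, translation by $nkv$ changes $x_p^{(j_p)}$ by a multiple of $v$ modulo $p$. With $\nu$-probability at least $1/p$, this digit lies on a $v$-invariant line that misses $B_{p,1}$. In that case the whole orbit misses $A$. These events are independent, so
\[\nu\Big(\bigcup_nT^{nkv}A\Big)\leq\exp\Big(-\sum_{p\text{ active}}\frac1p\Big).\]
If \eqref{eq:strong} holds with $\varepsilon\leq1/2$, then the sum on the right is less than $\log2<0.7$. The inactive primes thus have reciprocal sum at least $0.6$, and
\[\log k\geq\sum_{p\text{ inactive}}J_p\log p\geq0.6\,R\log R^{1/4}\gg L\log L.\]
\end{exam}

\begin{exam}[$\log k_0\gg L/\varepsilon$]
Put $R=L/(25\varepsilon)$. Let $p$ range over the $N\asymp R/\log R$ primes in $(R,2R]$, and let $t=\lceil8\varepsilon R/N\rceil$. Take $X=\prod_p\F_p^2$ and $A=\prod_pB_{p,t}$. Then $\log(1/\mu(A))\leq3tN\leq L$.

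If $k<R^{N/2}$, then at least $N/2$ of these primes do not divide $k$. Under any $T^k$-ergodic component $\nu$, the corresponding coordinates are independent and uniform. So for every $v$,
\[\nu\Big(\bigcup_nT^{nv}A\Big)\leq\Big(1-\frac t{2R}\Big)^{N/2}\leq e^{-2\varepsilon}\leq1-\varepsilon.\]
Hence $\log k_0\geq\frac N2\log R\gg L/\varepsilon$.
\end{exam}

\section{\textbf{Appendix}}
\begin{proof}[Proof of Lemma \ref{lem:kac}]
Let $v_1,\ldots,v_j$ be a basis of $V$. Put $V_i=\langle v_1,\ldots,v_i\rangle$ and $A_i=A_{V_i}$, with $A_0=A$. Let $\rho_i$ be the first return time to $A_{i-1}$ under $T^{v_i}$. It is a $V_{i-1}$-invariant function on $A_{i-1}$. Define $\rho_V=\rho_1\cdots\rho_j$.

For almost every $x\in A$, the set $E_x$ meets $\rho_i(x)v_i+V_{i-1}$ for each $i$. This gives a triangular basis of a subgroup of index $\rho_V(x)$.

Kac's formula states that $\int_{A_{i-1}}\rho_ih\,d\mu=\int_{A_i}h\,d\mu$ for every non-negative $T^{v_i}$-invariant function $h$. Apply it for $i=1,\ldots,j$ with $h=1_S\rho_{i+1}\cdots\rho_j$. We obtain $\int_{A\cap S}\rho_V\,d\mu=\mu(A_j\cap S)\leq\mu(S)$.
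\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sieve}]
Since $j<n$, Haar distributed vectors are linearly dependent modulo $p$ with probability $O(p^{-2})$. They are also almost surely independent over each $\Z_p$. By Borel--Cantelli their content is almost surely a positive integer.

The part of the content supported on primes $p\leq R$ converges in law, by equidistribution in residue classes. For the larger primes we use Ekedahl's sieve \cite{Ek}, in the form of \cite[Lemma 21]{PS}. It states that if two integer polynomials in several variables are relatively prime, then the upper density of the integer points at which their values share a prime factor $p>R$ tends to $0$ as $R\to\infty$. Apply this to two distinct maximal minors of $(\pi v_1,\ldots,\pi v_j)$. They are irreducible over $\mathbb{Q}$ and not proportional.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. 194 (2021).
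\bibitem{BCF} M. Bj\"orklund, R. Cullman and A. Fish, \emph{Ehrhart spectra of large subsets of $\Z^r$}, arXiv:2503.02501.
\bibitem{BjF} M. Bj\"orklund and A. Fish, \emph{Simplices in large sets and directional expansion in ergodic actions}, arXiv:2401.03724.
\bibitem{BM} T. Bloom and J. Maynard, \emph{A new upper bound for sets with no square differences}, Compos. Math. 158 (2022).
\bibitem{CS} R. Cullman and S. Skinner, \emph{Primitive averages, directional expansivity, and quantitative twisted recurrence for ergodic $\Z^d$-actions}, arXiv:2606.13166.
\bibitem{Ek} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. 40 (1991).
\bibitem{FS} A. Fish and S. Skinner, \emph{Quantitative expansivity for ergodic $\Z^d$-actions}, arXiv preprint, September 2024.
\bibitem{FKW} H. Furstenberg, Y. Katznelson and B. Weiss, \emph{Ergodic theory and configurations in sets of positive density}, in Mathematics of Ramsey Theory, Springer, 1990.
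\bibitem{GS} B. Green and M. Sawhney, \emph{New bounds for the Furstenberg--S\'ark\"ozy theorem}, arXiv:2411.17448.
\bibitem{IRZ} A. Iosevich, M. Rudnev and Y. Zhai, \emph{Areas of triangles and Beck's theorem in planes over finite fields}, arXiv:1205.0107.
\bibitem{KLM} N. Keller, N. Lifshitz and O. Marcus, \emph{Sharp hypercontractivity for global functions}, arXiv:2307.01356.
\bibitem{LM} N. Lyall and \'A. Magyar, \emph{Distances and trees in dense subsets of $\Z^d$}, Israel J. Math. 240 (2020).
\bibitem{Mag} \'A. Magyar, \emph{On distance sets of large sets of integer points}, Israel J. Math. 164 (2008).
\bibitem{MW} T. Meyerovitch and B. Weiss, \emph{Kac's lemma and countable generators for actions of countable groups}, arXiv:2410.18488.
\bibitem{PS} B. Poonen and M. Stoll, \emph{The Cassels--Tate pairing on polarized abelian varieties}, Ann. of Math. 150 (1999).
\end{thebibliography}
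\end{document}
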